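\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fS}{{\mathfrak S}}

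\begin{document}

\title[Test vectors for finite periods]{Test vectors for finite periods: symmetric pairs and non-generic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite reductive group and let $H$ be the group of fixed points of an involution, which is of Galois type if the characteristic is $2$. Let $\psi$ be a non-degenerate character of the unipotent radical $N$ of a stable Borel subgroup, trivial on $N\cap H$. We compute the $H$-average of the Bessel function of every irreducible $\psi$-generic representation $\pi$ of $G$. In odd characteristic we deduce that the Bessel function is a test vector whenever $\pi$ is $H$-distinguished. This extends theorems of Anandavardhanan--Matringe and Yang, which concern Galois involutions and base change lifts. For $\GL_n(\mathbb F_{q^2})$ and its subgroups $\GL_n(\mathbb F_q)$ and ${\rm U}(n)$ we also remove the hypothesis of genericity: every irreducible distinguished representation has a degenerate Whittaker vector as a test vector, and its period is given by a hook formula.
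\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F=\mathbb F_q$ be a finite field of characteristic $p$ and let $E=\mathbb F_{q^2}$. Let $\bG$ be a connected reductive group over $F$ and let $\theta$ be an involution of $\bG$ defined over $F$. Put $G=\bG(F)$ and $H=G^\theta$. In general, a light letter denotes the $F$-points of the group denoted by the bold letter. A representation of $G$ is $H$-distinguished if it has a non-zero $H$-fixed vector, and the problem studied here is to write down such a vector.

Let $\bB=\bT\bN$ be a Borel subgroup over $F$ and let $\psi$ be a non-degenerate character of $N$. An irreducible $\psi$-generic representation $\pi$ has a unit vector $v_\psi$, unique up to a scalar, on which $N$ acts by $\psi$. Its Bessel function is $B_\pi(g)=\langle\pi(g)v_\psi,v_\psi\rangle$, and
\[\lambda(B_\pi)=\frac1{|H|}\sum_{h\in H}B_\pi(h)\]
is the squared length of the projection of $v_\psi$ to $\pi^H$. When this number is non-zero, $\sum_h\pi(h)v_\psi$ is an explicit invariant vector, and one says that $B_\pi$ is a test vector.

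Suppose that $G=\GL_n(E)$, that $H$ is one of $\GL_n(F)$ and ${\rm U}(n,E/F)$, and that $K$ is the other. Gow \cite{gow} showed that $\dim\pi^H\le1$ for all irreducible $\pi$. For $\pi$ generic and distinguished, and $\psi$ trivial on $N_H=N\cap H$, Anandavardhanan and Matringe \cite[Theorem 1.1]{am} proved that
\begin{equation}\label{eq-am}
\lambda(B_\pi)=\frac{\dim\rho}{\dim\pi}\cdot\frac{|G|}{|H||K|},
\end{equation}
where $\rho$ is the representation of $K$ whose base change is $\pi$. Yang \cite[Theorem 1.1]{yang} extended this to all Galois pairs $(\bG_0(E),\bG_0(F))$, with $K$ the group of $F$-points of Prasad's opposition group, under the assumption that $\pi$ is a Shintani base change lift. Already for $\SL(2)$ there are generic distinguished representations which are not such lifts, and \cite[Remark 10]{am} leaves open what to expect for them.

These results assume that $\theta$ is a Galois involution, that $\pi$ is a lift, and that $\pi$ is generic. In this paper we remove the first two assumptions for all reductive groups, and the third for the two pairs of Gow.

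We assume throughout that $p$ is odd or that $\theta$ is a Galois involution, by which we mean that $\bG={\rm Res}_{E/F}\bG_0$ and $\theta$ is the conjugation of $E/F$. We call $(\bB,\psi)$ \emph{adapted} if $\bB$ and $\bT$ are $\theta$-stable and $\psi$ is trivial on $N_H$. The last condition is obviously necessary for $\lambda(B_\pi)\ne0$. Galois involutions always have adapted data. For the relation with quasi-split symmetric spaces, see \cite{pra}.

Let $W$ be the Weyl group, $w_0$ its longest element, and $W^\kappa$ the centralizer in $W$ of the automorphism
\[\kappa(t)=w_0(\theta(t))^{-1}\]
of $\bT$. For $w\in W^\kappa$, the maximal torus $\bT_w$ obtained by twisting $\bT$ by $w$ inherits $\kappa$. Put
\[T_w^-=\{t\in T_w\mid t\kappa(t)=1\},\qquad \varepsilon_w(t)=\prod_\alpha\alpha(t)\quad(t\in T_w^-),\]
where $\alpha$ runs over representatives of the Frobenius orbits of $\kappa$-fixed roots of $\bT_w$. Each factor is $\pm1$ and depends only on the orbit. Let $\Xi_w$ be the set of characters of $T_w$ that extend $\varepsilon_w$. Finally, let $\pi(w,\chi)$ be the unique $\psi$-generic constituent of the Deligne--Lusztig character $R_{\bT_w}(\chi)$.

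\begin{theorem}\label{thm-main}
Let $(\bB,\psi)$ be adapted. For every irreducible $\psi$-generic representation $\pi$ of $G$,
\[\lambda(B_\pi)=\frac{[G:H]}{[N:N_H]\dim\pi}\cdot\frac1{|W^\kappa|}\sum_{w\in W^\kappa}\frac{|\{\chi\in\Xi_w\mid\pi(w,\chi)\cong\pi\}|}{|\Xi_w|}.\]
\end{theorem}

The second factor is the probability of obtaining $\pi$ when $w$ and then $\chi$ are chosen uniformly at random. In particular there is no cancellation, and this allows us to decide when the Bessel function is a test vector.

\begin{theorem}\label{thm-test}
Let $p$ be odd and let $(\bB,\psi)$ be adapted. For an irreducible $\psi$-generic representation $\pi$ of $G$, the following are equivalent:
\begin{enumerate}
\item $\lambda(B_\pi)\ne0$;
\item $\pi$ is $H$-distinguished;
\item some member of the rational Lusztig series of $\pi$ is $H$-distinguished;
\item $\pi\cong\pi(w,\chi)$ for some $w\in W^\kappa$ and $\chi\in\Xi_w$.
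\end{enumerate}
\end{theorem}

The representations that are generic for a given character are indexed by the semisimple classes of the group of rational points of the dual group. We call this class the parameter of the representation. For a Galois involution, let $\bK$ be the opposition group of $\bG_0$, so that $G=\bK(E)$, and let $\bK^*$ be its dual. Fix a non-degenerate character for $K$. For a generic representation $\rho$ of $K$, write $\rho\mapsto\pi$ if the parameter of $\rho$ in $\bK^*(F)$ is contained in the parameter of $\pi$ in $\bK^*(E)$.

\begin{corollary}\label{cor-galois}
Let $\theta$ be a Galois involution, in any characteristic, and let $(\bB,\psi)$ be adapted. For every irreducible $\psi$-generic $\pi$,
\[\lambda(B_\pi)=\frac{|G|}{|H||K|}\sum_{\rho\mapsto\pi}\frac{\dim\rho}{\dim\pi}.\]
\end{corollary}

\begin{remark}
For $\GL(n)$ and ${\rm U}(n)$ the sum has at most one term, and we recover \eqref{eq-am}. In the example of \cite[Remark 10]{am} for $\SL(2)$, we have $\dim\pi=(q^2+1)/2$ and there are two terms, with $\dim\rho=(q\pm1)/2$. This accounts for the value $2q/(q^2-1)$ found there.
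\end{remark}

Here are two examples which are not of Galois type.

\begin{corollary}\label{cor-linear}
Let $p$ be odd, let $(\bB,\psi)$ be adapted, and let $\pi$ be irreducible and generic with parameter $s$.
\begin{enumerate}
\item Let $G=\GL_{2n}(F)$ and $H=\GL_n(F)\times\GL_n(F)$. If $s$ meets $\Sp_{2n}(F)$, let $\rho$ be the generic representation of $\SO_{2n+1}(F)$ with parameter $s\cap\Sp_{2n}(F)$. Then
\[\lambda(B_\pi)=\frac{\dim\rho}{\dim\pi}\cdot\frac{|G|}{|H||\SO_{2n+1}(F)|}.\]
Otherwise $\lambda(B_\pi)=0$.
\item Let $G=\GL_n(F)$ and let $H$ be the split orthogonal group. Then
\[\lambda(B_\pi)=\frac1{|H|_{p'}}\sum_\rho\frac{\dim\rho}{\dim\pi},\]
where $\rho$ runs over the generic representations of $G$ whose parameter has square $s$.
\end{enumerate}
\end{corollary}

We now return to $G=\GL_n(E)$, with $H$ either $\GL_n(F)$ or the unitary group of the form $\sum x_iy_i^q$, and we allow $\pi$ to be any irreducible representation. Thus $\pi$ is given by a partition $\mu_\eta$ for each cuspidal representation $\eta$ of a group $\GL_{d_\eta}(E)$, with $\sum d_\eta|\mu_\eta|=n$. We normalize so that $\pi$ is generic when every $\mu_\eta$ is a column. Let $\eta^*$ be the contragredient of the Galois conjugate of $\eta$ if $H=\GL_n(F)$, and the Galois conjugate of $\eta$ if $H$ is unitary. By \cite{gow}, $\pi$ is distinguished if and only if $\mu_{\eta^*}=\mu_\eta$ for all $\eta$.

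Put $n_j=\sum_\eta d_\eta\mu'_{\eta,j}$, where $\mu'$ is the transpose of $\mu$, and let $P=LU$ be the standard parabolic subgroup of type $(n_1,n_2,\dots)$. Choose an adapted datum in each factor of $L$ and extend the resulting character trivially to $U$. This gives a character $\psi$ of a maximal unipotent subgroup of $G$, degenerate in general, which occurs exactly once in $\pi$ by a theorem of Zelevinsky \cite{zel}. We define $v_\psi$ and $B_\pi$ as before. For a box of a partition, $a$, $l$ and $h=a+l+1$ denote its arm, leg and hook lengths.

\begin{theorem}\label{thm-gl}
For every irreducible $H$-distinguished representation $\pi$ of $\GL_n(E)$,
\[\lambda(B_\pi)=\frac{q^{-e}}{|H|_{p'}}\prod_{\eta\cong\eta^*}\ \prod_{\square\in\mu_\eta}\bigl(q^{d_\eta h}-\epsilon(\square)\bigr)\prod_{\substack{\{\eta,\eta^*\}\\ \eta\not\cong\eta^*}}\ \prod_{\square\in\mu_\eta}\bigl(q^{2d_\eta h}-1\bigr),\]
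where
\begin{align*}
\epsilon(\square)&=(-1)^l,& e&=\sum_\eta d_\eta\sum_{\square\in\mu_\eta}l&&\text{if }H=\GL_n(F),\\
\epsilon(\square)&=(-1)^{a+1},& e&=\sum_{i<j}n_in_j+\sum_\eta d_\eta\sum_{\square\in\mu_\eta}(l-a)&&\text{if $H$ is unitary.}
\end{align*}
In particular, $\pi^H$ is spanned by $\sum_{h\in H}\pi(h)v_\psi$.
\end{theorem}

\begin{remark}
Theorem \ref{thm-gl} holds for all $q$. We do not prove Theorem \ref{thm-test} for a general Galois pair in characteristic $2$, and we say nothing about involutions without an adapted datum.
\end{remark}

\begin{remark}
The idea of replacing $H$ by a set of twisted involutions and applying Schur's lemma is that of \cite[\S3]{am} and \cite{yang}. For a general involution the replacement needs a weight (Lemma \ref{lem-compare}), and we evaluate the twisted characters without base change. The character $\varepsilon_w$ is Lusztig's \cite{lus90}; see also \cite{hl}. For multiplicities and necessary conditions for distinction, see \cite{lus90,lus00,dag}. The Hecke module in \S\ref{gln} is a version of that of Lusztig and Vogan \cite{lv}, and the element $Z$ used there is due to Lusztig (see \cite{hz}). Macdonald polynomials occur for $\GL_{2n}(F)/\Sp_{2n}(F)$ in \cite{bks,he}, and the spherical functions of $\GL_n(E)/\GL_n(F)$ are computed in \cite{hen}.
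\end{remark}

\section{Preliminaries}\label{prelim}

Let $(\bB,\psi)$ be adapted, let $\Fr$ be the Frobenius map, and let $\Lambda=X^*(\bT)$. As usual, non-degenerate means trivial on the non-simple root groups and non-trivial on each Frobenius orbit of simple ones. Fix a non-trivial character $\psi_0$ of $F$. There is a unique $F$-pinning $(x_\alpha)$ such that $\psi$ is $\psi_0$ composed with the sum of the simple root coordinates (cf. \cite[\S2.4]{yang}).

Every $\theta$-fixed element of $N$ modulo the non-simple root groups lifts to $N_H$, because $|N|$ is odd or by Lang's theorem. Hence $\psi(u\theta(u))=1$ for $u\in N$, and so $\theta(x_\alpha(a))=x_{\theta\alpha}(-a)$ for $\alpha$ simple. Let $c$ be the involution of $\bG$ defined by
\[c(t)=w_0(t)^{-1},\qquad c(x_\alpha(a))=x_{-w_0\alpha}(-a).\]
It is defined over $F$ and commutes with $\theta$. Then $\kappa=c\theta$ preserves the pinning, fixes $\psi$, and extends the automorphism $\kappa$ of \S\ref{intro}. We write $\dot w$ for the Tits lift of $w\in W$.

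The following lemma is classical (cf. \cite[Theorem 49]{ste67} and \cite{yang}).

\begin{lemma}\label{lem-support}
Let $m\in G$ normalize $\bT$, with image $w\in W$. If $B_\pi(m)\ne0$, then $w=w_0w_J$, where $w_J$ is the longest element attached to a set $J$ of simple roots, and $c(m)=m^{-1}$. In particular, $\theta(m)=m$ if and only if $m\kappa(m)=1$.
\end{lemma}

\begin{proof}
We have $\psi(mum^{-1})=\psi(u)$ for $u\in N\cap m^{-1}Nm$. Let $J$ be the set of simple $\alpha$ with $w\alpha>0$. It follows that for $\alpha\in J$ the root $w\alpha$ is simple and $mx_\alpha(a)m^{-1}=x_{w\alpha}(a)$. Hence $w=w_0w_J$. Write $m=\dot wt$. Since $\dot w$ also carries $x_\alpha$ to $x_{w\alpha}$ \cite[9.3.5]{spr}, the roots in $J$ are trivial on $t$, so $w_J(t)=t$. The map $g\mapsto c(g)^{-1}$ sends $\dot w$ to the Tits lift of $w_0w^{-1}w_0=w$. Therefore $c(m)^{-1}=w_0(t)\dot w=\dot w\,w_J(t)=m$.
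\end{proof}

We work in $G\rtimes\langle\kappa\rangle$, where $\kappa$ is given order two even if it acts trivially. Put
\[X=\{\sigma\in G\kappa\mid\sigma^2=1\},\qquad\bC_\sigma=(\bG^\sigma)^\circ,\qquad\bK=\bC_\kappa.\]
We use the following facts from \cite[\S\S7--8]{ste68} and \cite[\S1]{dm94}. Each $\sigma\in X$ stabilizes a Borel subgroup and a maximal torus $\bS'$ in it. The group $\bC_\sigma$ is reductive, and this pair meets it in a Borel subgroup and a maximal torus. Every maximal torus of $\bC_\sigma$ arises in this way, with $\bS'$ its centralizer in $\bG$. If $p$ is odd, $\bG^\sigma/\bC_\sigma$ is a $2$-group. In the Galois case $\bG=\bG_0\times\bG_0$ over $\overline F$, and $\theta$ and the elements of $X$ exchange the two factors. In that case $X$ is one $G$-conjugacy class, and $\bK$ is the opposition group.

For $w\in W^\kappa$ we have $\dot w\in\bK$. Choose $g_w\in\bK$ with $g_w^{-1}\Fr(g_w)=\dot w$ and put
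\[\bT_w=g_w\bT g_w^{-1},\qquad\bN_w=g_w\bN g_w^{-1},\qquad Y_w=\{y\in\bG\mid y^{-1}\Fr(y)\in\bN_w\}.\]
The group $(G\times T_w)\rtimes\langle\kappa\rangle$ acts on $Y_w$ by $(\sigma,\tau)y=\sigma y\tau^{-1}$. The $\chi$-isotypic part of the cohomology of $Y_w$ affords $R_{\bT_w}(\chi)$. (The convention with $\chi^{-1}$ leads to the same statements, since $\Xi_w$ is stable under inversion.) We need three results from Deligne--Lusztig theory.

First, by a theorem of Dudas \cite{dud}, the $(N,\psi)$-isotypic part of $H_c^*(Y_w)$ lies in a single degree, and it is the regular representation of $T_w$.

Second, each rational Lusztig series contains exactly one $\psi$-generic representation \cite[Chapter 14]{dm91}.

Third, let $\epsilon_\bG=(-1)^{F\text{-rank of }\bG}$. The regular character of $G$ is
\begin{equation}\label{eq-reg}
{\rm reg}_G=\frac1{|G|_p}\sum_{\bS}\sum_{\chi}\epsilon_\bG\epsilon_\bS R_\bS(\chi),
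\end{equation}
where $\bS$ runs over the maximal tori defined over $F$ \cite[12.18]{dm91}.

The sign $\epsilon_\bG\epsilon_\bS$ is the parity of the number of positive roots of $\bS$ that Frobenius makes negative. A Frobenius orbit $O=-O$ contains an odd number of these roots, and a pair of orbits $O\ne-O$ contains an even number. Hence
\begin{equation}\label{eq-sign}
\epsilon_\bG\epsilon_\bS=(-1)^{\text{number of Frobenius orbits of roots of }\bS}.
\end{equation}

\section{Proof of Theorem \ref{thm-main}}\label{pf-main}

The plan is to rewrite the sum of $B_\pi$ over $H$ as a weighted sum over $X$, and then as a sum of twisted character values. The weight is exactly the one needed to pass to maximal tori.

For an involution of a vector space, $\tr$ will denote the dimension of the $+1$-eigenspace minus that of the $-1$-eigenspace. For a $\theta$-stable standard Levi subgroup $\bL$ with longest element $w_L$, put $a_L=\tr(w_L\theta\mid\Lambda_{\mathbb Q})$.

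\begin{lemma}\label{lem-trace}
If $p$ is odd, then $2\tr(\theta\mid\mathfrak n\cap\mathfrak l)=a_L-\tr(\theta\mid\Lambda_{\mathbb Q})$.
\end{lemma}

\begin{proof}
The assertion is that $\tr(\theta\mid\mathfrak l)=a_L$. As $\theta$ preserves the pinning up to sign, it comes from the Chevalley group over $\mathbb Z$, and we may compute over $\mathbb C$. On $\mathfrak l$ we have $\theta={\rm Ad}(\check\delta(-1))\theta_0$, where $\theta_0$ is pinned and $\check\delta$ is half the sum of the positive coroots of $\bL$. The automorphism $\theta_0$ commutes with Kostant's principal ${\rm PGL}_2$. On an irreducible ${\rm PGL}_2$-module of dimension $2k+1$, the element $\check\delta(-1)$ has trace $(-1)^k$, and the Weyl element acts on the zero weight space by $(-1)^k$. The zero weight space of $\mathfrak l$ is $\mathfrak t$, and the Weyl element acts on it as $w_L$. Hence $\tr(\theta\mid\mathfrak l)=\tr(w_L\theta_0\mid\mathfrak t)=a_L$.
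\end{proof}

\begin{lemma}\label{lem-compare}
We have
\[\sum_{h\in H}B_\pi(h)=\frac{|N_H|}{|N|}\sum_{x\kappa\in X}|C_{x\kappa}|_p\,B_\pi(x).\]
\end{lemma}

\begin{proof}
We compare the contributions of a double coset $NmN$, with $m$ as in Lemma \ref{lem-support}. Put $\bV=\bN\cap m\bN m^{-1}$ and $\sigma=m\kappa$.

By the uniqueness of the Bruhat normal form, $H\cap NmN$ is empty unless $\theta(m)=m$. In that case it equals $N_HmN_H$ and has $|N_H|^2/|V^\theta|$ elements.

An element of $X\cap NmN\kappa$ is $N$-conjugate to some $um\kappa$ with $u\in N$. The Bruhat decomposition then forces $\sigma\in X$, $u\in V$ and $\sigma(u)=u^{-1}$. So $u=v\sigma(v)^{-1}$ for some $v\in V$: take $v=u^{1/2}$ if $p$ is odd, and use Lang's theorem in the Galois case. Thus $X\cap NmN\kappa$ is empty unless $\sigma\in X$. In that case it is the $N$-class of $\sigma$ and has $|N|/|V^\sigma|$ elements.

By Lemma \ref{lem-support}, the two sets are non-empty simultaneously, and $B_\pi$ has the constant value $B_\pi(m)$ on both. Write $|C_\sigma|_p=q^k$. The fixed point groups in $\bV$ and $\bN$ are connected, so it remains to prove that
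\begin{equation}\label{eq-dim}
\dim\bV^\sigma+\dim\bN^\theta=k+\dim\bV^\theta.
\end{equation}
In the Galois case $\dim\bV^\sigma=\dim\bV^\theta$ and $k=\dim\bN^\theta$. So let $p$ be odd.

We have $\bV=\bN\cap\bL$ for the $\theta$-stable standard Levi subgroup $\bL$ such that $m$ has image $w_Lw_0$ in $W$. Then $\sigma$ acts on $\Lambda$ as $-w_L\theta$. It preserves the positive roots of $\bL$ and exchanges the positive and negative roots outside $\bL$. Hence
\[\tr(\sigma\mid\mathfrak g)=-a_L+2\tr(\sigma\mid\mathfrak v).\]
On the torus of a $\sigma$-stable Borel pair, $\sigma$ acts as $\kappa=-w_0\theta$. Computing with such a pair gives
\[\tr(\sigma\mid\mathfrak g)=-a_G+2(2k-\dim\bN).\]
By Lemma \ref{lem-trace}, $a_L-a_G=2\tr(\theta\mid\mathfrak v)-2\tr(\theta\mid\mathfrak n)$. Combining the three identities,
\[\tr(\sigma\mid\mathfrak v)+\tr(\theta\mid\mathfrak n)=2k-\dim\bN+\tr(\theta\mid\mathfrak v),\]
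which is \eqref{eq-dim}.
\end{proof}

Let $f$ be a function on $G\kappa$ invariant under conjugation by $G$. Its Deligne--Lusztig restriction to $T_w\kappa$ is
\[f_w(\tau)=\frac1{|G|}\sum_{\sigma\in G\kappa}f(\sigma^{-1})\,\mathcal L((\sigma,\tau),Y_w),\]
where $\mathcal L$ is the Lefschetz number. Put $\bS_w=(\bT_w^\kappa)^\circ$. The next lemma is a form of \cite[Proposition 6.4]{dm15}; we include the proof for odd $p$.

\begin{lemma}\label{lem-tori}
We have
\[\sum_{\sigma\in X}|C_\sigma|_p\,f(\sigma)=\frac{|G|}{|W^\kappa|}\sum_{w\in W^\kappa}\frac1{|T_w|}\sum_{t\in T_w^-}\epsilon_{\bC_{t\kappa}}\epsilon_{\bS_w}f_w(t\kappa).\]
\end{lemma}

\begin{proof}
In the Galois case, $X$ is the $G$-class of the quasi-central element $\kappa$, and $T_w^-\kappa$ is its $T_w$-class. So the identity reads
\[f(\kappa)=\frac1{|W^\kappa|}\sum_{w\in W^\kappa}\epsilon_\bK\epsilon_{\bS_w}\frac{|K|_{p'}}{|S_w|}f_w(\kappa).\]
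This is the formula of Digne and Michel for the characteristic function of a quasi-central class \cite[4.14]{dm94}, paired with $f$. It holds in every characteristic.

Now let $p$ be odd. Take $\tau\in T_w^-\kappa$ and put $\bC=\bC_\tau$. Let $\sigma=su$ be the Jordan decomposition of an element of $G\kappa$. By \cite[Theorem 3.2]{dl}, $\mathcal L((\sigma,\tau),Y_w)$ is the Lefschetz number of $u$ on $\{y\in Y_w\mid y^{-1}sy=\tau\}$. For such $y$ we have $y^{-1}\Fr(y)\in\bN_w^\tau\subset\bC$. By Lang's theorem, this fixed locus is therefore the disjoint union of the $g(Y_w\cap\bC)$, over the $g\in G/C$ with $g^{-1}sg=\tau$. Here $g^{-1}ug\in C$, since $\bG^\tau/\bC$ is a $2$-group, and $Y_w\cap\bC$ is a Deligne--Lusztig variety for $(\bC,\bS_w)$. Hence
\[f_w(\tau)=\frac{|S_w|}{|C|}\sum_{u\in C\text{ unipotent}}Q_{\bS_w}^{\bC}(u)f(\tau u^{-1}),\]
where $Q$ denotes the Green function.

Denote the right hand side by $f(\bS_w,\tau)$. It is defined for every maximal $F$-torus $\bS$ of $\bC$, and \eqref{eq-reg} for $\bC$ gives
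\[|C|_p\,f(\tau)=\sum_\bS\epsilon_\bC\epsilon_\bS f(\bS,\tau).\]
By \S\ref{prelim}, the tori $\bS$ correspond bijectively to the $\Fr$-stable $\bG$-conjugates of the coset $\bT\kappa$ that contain $\tau$. We sum over $\tau\in X$ and interchange the two sums. The stabilizer of $\bT\kappa$ in $\bG$ is the preimage of $W^\kappa$ in the normalizer of $\bT$. So, by Lang's theorem, a sum over its $\Fr$-stable conjugates is the average over $w\in W^\kappa$ of $|G|/|T_w|$ times the term for $\bT_w\kappa$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem-eps}
For $t\in T_w^-$ we have $\epsilon_{\bC_{t\kappa}}=\epsilon_\bK\,\varepsilon_w(t)$.
\end{lemma}

\begin{proof}
In the Galois case $t\kappa$ is conjugate to $\kappa$ and $\kappa$ fixes no root, so let $p$ be odd. The roots of $\bS_w$ in $\bC_{t\kappa}$ correspond, compatibly with Frobenius, to the $\kappa$-orbits of roots of size two together with the $\kappa$-fixed roots on whose root space $t\kappa$ acts trivially. When we pass from $\kappa$ to $t\kappa$, the roots that appear or disappear are the $\kappa$-fixed $\alpha$ with $\alpha(t)=-1$. Now apply \eqref{eq-sign}.
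\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The operator $A=\sum_{x\kappa\in X}|C_{x\kappa}|_p\,\pi(x)$ satisfies $\pi(g)A=A\pi(\kappa(g))$. If $\pi\circ\kappa\not\cong\pi$, then $A=0$ and we put $f=0$. Otherwise we extend $\pi$ to $G\rtimes\langle\kappa\rangle$ so that $\kappa$ fixes $v_\psi$, which is possible as $\kappa$ fixes $\psi$. We let $f$ be the character of this extension on $G\kappa$. By Schur's lemma $A\pi(\kappa)$ is a scalar, which we can compute on $v_\psi$ or from its trace. In both cases, Lemma \ref{lem-compare} gives
\begin{equation}\label{eq-schur}
\dim\pi\sum_{h\in H}B_\pi(h)=\frac{|N_H|}{|N|}\sum_{\sigma\in X}|C_\sigma|_p\,f(\sigma).
\end{equation}

If $\pi$ is $\kappa$-stable, $f_w(\tau)$ is the trace of $\tau$ on $\sum_i(-1)^i{\rm Hom}_G(\pi,H_c^i(Y_w))$. By the theorem of Dudas, this space is a direct sum of lines in a single degree, one for each $\chi$ with $\pi(w,\chi)\cong\pi$. The involution $\kappa$ permutes these lines. Hence
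\[f_w(t\kappa)=\sum_\chi\pm\chi(t),\]
where $\chi$ runs over the $\kappa$-invariant characters with $\pi(w,\chi)\cong\pi$, and the sign depends only on $(w,\chi)$. This also holds if $\pi$ is not $\kappa$-stable, for then the sum is empty.

We insert this in Lemma \ref{lem-tori} and use Lemma \ref{lem-eps}. The sum of $\varepsilon_w\chi$ over $T_w^-$ is $|T_w^-|=|T_w|/|\Xi_w|$ if $\chi\in\Xi_w$, and zero otherwise. Every $\chi\in\Xi_w$ is $\kappa$-invariant, because $\varepsilon_w$ is trivial on the elements $t\kappa(t)^{-1}$. So \eqref{eq-schur} becomes
\begin{equation}\label{eq-signed}
\dim\pi\sum_{h\in H}B_\pi(h)=\frac{|G||N_H|}{|N|}\cdot\frac1{|W^\kappa|}\sum_{w\in W^\kappa}\frac1{|\Xi_w|}\sum_{\substack{\chi\in\Xi_w\\ \pi(w,\chi)\cong\pi}}\zeta(w,\chi),
\end{equation}
for certain signs $\zeta(w,\chi)$.

To determine the signs, we sum over $\pi$ as in \cite[Remark 8]{am}. We have
\[\sum_\pi\dim\pi\,B_\pi(g)=\frac1{|N|}\sum_{u\in N}\psi(u)^{-1}{\rm reg}_G(gu),\]
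which is $[G:N]\psi(g)$ for $g\in N$ and zero otherwise. So the left hand sides of \eqref{eq-signed} add up to $|G||N_H|/|N|$. Thus a weighted average of all the signs $\zeta(w,\chi)$, with positive weights, equals $1$. Hence they are all $+1$.
\end{proof}

\section{Proof of Theorem \ref{thm-test}}\label{pf-test}

Theorem \ref{thm-main} shows that (1) and (4) are equivalent, and (1) $\Rightarrow$ (2) $\Rightarrow$ (3) is clear. We prove that (3) implies (4).

We use the following consequence of \cite[Theorem 3.3]{lus90}. If $R_\bS(\chi)$ has non-zero average over $H$, then after conjugation by $G$ the torus $\bS$ is $\theta$-stable and $\chi(t)=\epsilon_{\mathbf Z}\epsilon_{\mathbf Z_t}$ for all $t\in S^\theta$. Here $\mathbf Z$ is the centralizer of $(\bS^\theta)^\circ$, and $\mathbf Z_t$ is the connected centralizer of $t$ in $\mathbf Z$. By \eqref{eq-sign}, this condition reads
\begin{equation}\label{eq-lusztig}
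\chi(t)=\prod_\alpha\alpha(t)\qquad(t\in S^\theta),
\end{equation}
where the product is over the Frobenius orbits of roots with $\theta\alpha=-\alpha$. We shall change $\bS$, within a given series, until $\theta$ fixes no root.

Embed $\overline F^\times$ in $\mathbb C^\times$ and let $q\phi_0$ be the action of $\Fr$ on $\Lambda$. After conjugating $\bS$ to $\bT$, Frobenius acts as $q\phi$ with $\phi\in W\phi_0$, and $\chi$ is the restriction of some $\nu\in\Lambda$. Every pair $(\phi,\nu)$ arises in this way, and it determines a rational series. If $\bS$ is $\theta$-stable, we also obtain an involution $\vartheta\in W\theta$ commuting with $\phi$.

For any involution $\vartheta\in W\theta$, let $R_\vartheta$ be the system of $\vartheta$-fixed roots. Choose a generic real cocharacter $\xi$ with $\vartheta\xi=-\xi$, and let $\delta_\vartheta$ be half the sum of the roots positive on $\xi$. Suppose that $\vartheta$ commutes with $\phi$. We call $(\vartheta,\phi,\nu)$ \emph{admissible} if, for some choice of $\xi$,
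\begin{equation}\label{eq-adm}
\nu\equiv(\phi-1)\delta_\vartheta\pmod{(1-\vartheta)\Lambda}.
\end{equation}

\begin{lemma}\label{lem-adm}
On the common fixed points of $\vartheta$ and Frobenius, the character $(\phi-1)\delta_\vartheta$ equals $\prod\alpha$, taken over the $\phi$-orbits of roots with $\vartheta\alpha=-\alpha$.
\end{lemma}

\begin{proof}
The weight $(\phi-1)\delta_\vartheta$ is the sum of the roots $\beta$ such that $\beta$ is negative on $\xi$ and $\phi^{-1}\beta$ is positive on $\xi$. This set is stable under $-\vartheta$. A pair $\beta\ne-\vartheta\beta$ contributes trivially on the fixed points of $\vartheta$. The remaining roots take values $\pm1$ which are constant on each $O\cup-O$, and we conclude by the count that gave \eqref{eq-sign}.
\end{proof}

\begin{lemma}\label{lem-cayley}
Let $(\vartheta,\phi,\nu)$ be admissible with $R_\vartheta\ne\emptyset$. Then there is an admissible triple $(\vartheta',\phi',\nu)$ with $R_{\vartheta'}\subsetneq R_\vartheta$ such that $(\phi,\nu)$ and $(\phi',\nu)$ determine the same rational series.
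\end{lemma}

\begin{proof}
By \eqref{eq-adm} we have $\vartheta\nu=-\nu$. So $\nu$ extends to a character of the Levi $F$-subgroup $\mathbf M$ with root system $R_\vartheta$. For $v$ in the Weyl group of $R_\vartheta$, the pairs $(v\phi,\nu)$ are the restrictions of this one character to the maximal tori of $M$. They all correspond to the same central element of the dual group of $\mathbf M$ (cf. \cite[13.30]{dm91}), hence to the same series. Moreover $v$ commutes with $\vartheta$ and fixes $\phi\delta_\vartheta$, so $(\vartheta,v\phi,\nu)$ is admissible. We may therefore assume that $\phi$ preserves a positive system of $R_\vartheta$.

Let $\alpha_1,\dots,\alpha_r$ be the highest roots of the components of $R_\vartheta$. Put $\vartheta'=s_{\alpha_1}\cdots s_{\alpha_r}\vartheta$. This involution commutes with $\phi$ and with each $s_{\alpha_i}$, and $R_{\vartheta'}$ consists of the roots of $R_\vartheta$ orthogonal to all the $\alpha_i$. Adding a small positive multiple of $\sum\check\alpha_i$ to $\xi$, we get $\delta_{\vartheta'}=\delta_\vartheta+\delta'$, where $\delta'$ is half the sum of the positive roots in $R_\vartheta\setminus R_{\vartheta'}$. Note that $\phi\delta'=\delta'$. By \eqref{eq-adm} there is $\omega\in\Lambda$ such that
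\[\nu-(\phi-1)\delta_{\vartheta'}=(1-\vartheta)\omega=(1-\vartheta')\omega-\sum_i\langle\omega,\check\alpha_i\rangle\alpha_i.\]

Now $2\alpha_i=(1-\vartheta')\alpha_i$. If the component of $\alpha_i$ has rank greater than one, it contains a root $\beta$ with $\langle\beta,\check\alpha_i\rangle=1$, and then $\alpha_i=(1-\vartheta')\beta$. So modulo $(1-\vartheta')\Lambda$ the right hand side is $-\sum_{i\in I}\alpha_i$, for a set $I$ of components of rank one. Put $\phi'=(\prod_{i\in I}s_{\alpha_i})\phi$. As $\langle\delta',\check\alpha_i\rangle=1$ for $i\in I$, we have $\phi'\delta_{\vartheta'}=\phi\delta_{\vartheta'}-\sum_{i\in I}\alpha_i$. Hence $(\vartheta',\phi',\nu)$ is admissible. The series is unchanged by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-test}]
Assume (3), and let $\mathcal E$ be the series of $\pi$. The component of ${\rm reg}_G$ in $\mathcal E$ has positive average over $H$. By \eqref{eq-reg}, some $R_\bS(\chi)$ belonging to $\mathcal E$ has non-zero average, and we may assume \eqref{eq-lusztig}. The elements of $\Lambda$ trivial on $S^\theta$ are those of $(q\phi-1)\Lambda+(1-\vartheta)\Lambda$. So, by Lemma \ref{lem-adm}, we can represent $\chi$ by a weight $\nu$ for which $(\vartheta,\phi,\nu)$ is admissible.

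Applying Lemma \ref{lem-cayley} repeatedly, we reach an admissible triple for $\mathcal E$ with $R_\vartheta=\emptyset$. Then $-\vartheta$ preserves a positive system of roots. After conjugating by $W$ we have $\vartheta=w_0\theta=-\kappa$, and so $\phi\in W^\kappa\phi_0$. Thus $\phi$ describes a torus $\bT_w$ with $w\in W^\kappa$. By Lemma \ref{lem-adm}, $\nu$ restricts to an element $\chi'$ of $\Xi_w$. Both $\pi(w,\chi')$ and $\pi$ are $\psi$-generic members of $\mathcal E$, so they are isomorphic.
\end{proof}

\section{Base change, linear periods and orthogonal periods}\label{examples}

Let $\bG'$ be a connected reductive group over $F$ with Weyl group $W'$, and let $\rho$ be a generic irreducible representation of $G'$. Taking the scalar product of \eqref{eq-reg} with $\rho$, we get, in the obvious notation,
\begin{equation}\label{eq-planch}
\frac{\dim\rho}{|G'|_{p'}}=\frac1{|W'|}\sum_{w\in W'}\frac{|\{\chi'\mid\rho(w,\chi')\cong\rho\}|}{|T'_w|}.
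\end{equation}
Both corollaries follow by comparing this with Theorem \ref{thm-main}.

\begin{proof}[Proof of Corollary \ref{cor-galois}]
Here $W^\kappa$ is the Weyl group of $\bK$, and $\varepsilon_w=1$. The norm map $t\mapsto t\kappa(t)$ sends $T_w$ onto $S_w$ with kernel $T_w^-$. So $\Xi_w$ consists of the characters of $S_w$ composed with the norm. On dual tori this composition is the inclusion of the $F$-points in the $E$-points \cite[\S5]{dl}. By \eqref{eq-planch} for $\bK$, the probability in Theorem \ref{thm-main} is $\sum_{\rho\mapsto\pi}\dim\rho/|K|_{p'}$. Finally, $[N:N_H]=|K|_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-linear}]
In (1), an adapted datum identifies $\theta$ with conjugation by ${\rm diag}(1,-1,\dots,1,-1)$. The $\kappa$-fixed roots are the $(t_i/t_{2n+1-i})^{\pm1}$, so $\varepsilon_w=1$. The map $t\mapsto(t_i/t_{2n+1-i})_{i\le n}$ has connected kernel $\{t\mid t\kappa(t)=1\}$. It identifies the quotient of $\bT$ with a maximal torus of $\SO_{2n+1}$, and $W^\kappa$ with its Weyl group. Its dual is the inclusion of maximal tori attached to $\Sp_{2n}\subset\GL_{2n}$. A semisimple class of $\Sp_{2n}(F)$ is determined by its characteristic polynomial, and $[N:N_H]=q^{n^2}=|\SO_{2n+1}(F)|_p$. Now apply \eqref{eq-planch}.

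In (2), $\kappa$ is trivial and $T_w^-$ is the $2$-torsion subgroup of $T_w$. The centralizers of involutions in $G$ are split Levi subgroups, so $\varepsilon_w=1$ by Lemma \ref{lem-eps}. Thus $\Xi_w$ is the group of squares of characters of $T_w$. We apply \eqref{eq-planch} to $\bG$ and use $|N_H|=|H|_p$.
\end{proof}

\section{The case $G=\GL(n)$}\label{gln}

In this section we prove Theorem \ref{thm-gl}, and we use the notation introduced for it. We refer to the two choices of $H$ as the linear case and the unitary case.

We first recall some standard facts \cite{zel,js}. For a sequence $\underline\eta=(\eta_1,\dots,\eta_r)$ of cuspidal representations, realize the induced representation $I(\underline\eta)=\eta_1\times\dots\times\eta_r$ on flags $V_1\subset\dots\subset V_r=E^n$. Summing over the transversal choices of the $i$-th step defines intertwining operators $A_i:I(\underline\eta)\to I(s_i\underline\eta)$, which satisfy the braid relations. If $\eta_i\not\cong\eta_{i+1}$, then $A_i$ is a non-zero multiple of a unitary operator. If $\eta_i=\eta_{i+1}=\eta$, a multiple $T_i$ of $A_i$ is self-adjoint and satisfies
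\[(T_i-q^{2d_\eta})(T_i+1)=0.\]
When equal cuspidals are consecutive, the $T_i$ generate ${\rm End}_G\,I(\underline\eta)$, which is a tensor product of Hecke algebras of symmetric groups. The representation $\pi$ corresponds to the tensor product of the modules labelled by the $\mu_\eta$, a column labelling the sign character $T_i\mapsto-1$.

Consider a generic representation of $L$ in which $\eta$ occurs $b_{\eta,j}$ times in the cuspidal support of the $j$-th factor. Its multiplicity in $\pi^U$ is the product of the Kostka numbers $K_{\mu'_\eta,b_\eta}$. Since $\sum_\eta d_\eta b_{\eta,j}=n_j$, dominance forces $b_\eta=\mu'_\eta$ for all $\eta$. So $\pi^U$ has exactly one generic constituent $\tau=\bigotimes\tau_j$, it occurs once, and it contains $v_\psi$. As $\pi$ is distinguished, so is each $\tau_j$.

Up to a scalar, $\Ind_P^G\tau$ has a unique non-zero $H$-fixed vector $\xi_\tau$ supported on $PH$. Let $c(\pi)$ be the proportion of $\|\xi_\tau\|^2$ carried by the $\pi$-isotypic component.

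\begin{lemma}\label{lem-reduce}
We have
\[\dim\pi\cdot\lambda(B_\pi)=c(\pi)\frac{[G:P]}{[H:H\cap P]}\prod_j\dim\tau_j\cdot\lambda(B_{\tau_j}).\]
\end{lemma}

\begin{proof}
Let $e_H\in\mathbb C[G]$ be the average over $H$. Let $e\in\mathbb C[P]$ be the self-adjoint idempotent that projects onto the $(L\cap H)$-fixed line of $\tau$, inflated to $P$. Then $\mathbb C[G]e\cong\Ind_P^G\tau$, and we may take $\xi_\tau=e_He$. Its squared norm is the coefficient of $1$ in $e_He$, namely $|H\cap P|\dim\tau/(|H||P|)$. The squared norm of its $\pi$-component is
\[\frac{\dim\pi}{|G|}\tr\pi(e_He)=\frac{\dim\pi}{|G|}\|\pi(e)v_H\|^2,\]
where $v_H$ is a unit vector spanning $\pi^H$. The projection of $v_H$ to $\tau\subset\pi^U$ is fixed by $L\cap H$, so it equals $\pi(e)v_H$. Hence
\[\lambda(B_\pi)=|\langle v_H,v_\psi\rangle|^2=\|\pi(e)v_H\|^2\prod_j\lambda(B_{\tau_j}),\]
and the lemma follows.
\end{proof}

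It remains to compute $c(\pi)$, which we do in the Hecke algebra. The $H$-orbit of a flag is determined by its relative position with the conjugate flag in the linear case, and with the orthogonal flag in the unitary case. This relative position is a symmetric matrix. By Mackey theory and cuspidality, an orbit supports an $H$-fixed vector of $I(\underline\eta)$ only if its matrix is monomial, that is, given by an involution $y\in\fS_r$ (cf. \cite{off}). The stabilizer then acts through a group of the same type as $H$ for each fixed point of $y$, and through a twisted diagonal subgroup for each $2$-cycle. Together with Gow's theorem, this gives an orthogonal decomposition into lines
\[I(\underline\eta)^H=\bigoplus_y\cM_y,\]
where $y$ runs over the involutions with $\eta_{y(i)}\cong\eta_i^*$ for all $i$. We put $\cM_y=0$ for the other involutions.

If $\eta_i=\eta_{i+1}=\eta$ and $d=d_\eta$, we define
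\[(S_i,u,z)=\begin{cases}(T_i,\ q^{2d},\ q^d)&\text{in the linear case,}\\ (T_i^{-1},\ q^{-2d},\ -q^{-d})&\text{in the unitary case.}\end{cases}\]
The $S_i$ satisfy the braid relations and $(S_i-u)(S_i+1)=0$.

\begin{lemma}\label{lem-rules}
Let $\cM_y\ne0$. Put $y'=s_iys_i$ if this differs from $y$, and $y'=s_iy$ otherwise.
\begin{enumerate}
\item If $\eta_i\not\cong\eta_{i+1}$ and $y(i)\ne i+1$, then $A_i\cM_y=\cM_{s_iys_i}$.
\item If $\eta_i=\eta_{i+1}$, then $S_i\cM_y\subset\cM_y+\cM_{y'}$. If moreover $s_iys_i\ne y$ and $y(i)<y(i+1)$, then $S_i\cM_y=\cM_{y'}$.
\item If $\eta_i=\eta_{i+1}$ and $y$ fixes $i$ and $i+1$, then $(S_i-z)\cM_y\subset\cM_{y'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A_i$ changes only the $i$-th step of a flag, so it preserves the orbit of the flag with that step omitted. The only involutions compatible with this orbit are $y$ and $y'$. This gives the first part of (2). It also gives (1), because of these two involutions only $s_iys_i$ can be compatible with the sequence $s_i\underline\eta$.

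Suppose that $\eta_i=\eta_{i+1}$, $s_iys_i\ne y$ and $y(i)<y(i+1)$. Fix all the steps but the $i$-th. The conjugate, or orthogonal, of this partial flag induces on $V_{i+1}/V_{i-1}$ a filtration with a single proper step $D$, of dimension $d$. Exactly one of the orbits $y$ and $y'$ is given by the condition $V_i/V_{i-1}=D$. It is $y$ in the linear case, and it is $y'$ in the unitary case, where the orthogonal flag is decreasing. As $D$ is not transversal to itself, $T_i$ carries the line of that orbit onto the line of the other. This proves (2).

For (3) we may assume $r=2$ and $n=2d$. Let $x$ be a unit vector in the line attached to the closed orbit, which consists of the rational, respectively totally isotropic, subspaces of dimension $d$. Such a subspace has $q^{2d^2}$ complements. Of these, $q^{d^2}$ lie in the closed orbit, and they are permuted transitively by the unipotent radical of its stabilizer in $H$. Hence $|\langle A_1x,x\rangle|=q^{d^2}$.

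On $I=I(\underline\eta)$ we have $\tr A_1^*A_1=q^{2d^2}\dim I$. We also have $\tr T_1=0$, and so $\tr T_1^2=q^{2d}\dim I$. It follows that $|\langle T_1x,x\rangle|=q^d$. As $T_1$ is self-adjoint with eigenvalues $q^{2d}$ and $-1$, we get $\langle T_1x,x\rangle=q^d$. This is (3) in the linear case.

In the unitary case $y=1$ is the open orbit. Since $q^d$ is not an eigenvalue of $T_1$, both eigenvalues occur on the plane $I^H$. So the other diagonal entry of $T_1$ is $q^{2d}-1-q^d$. The corresponding entry of $T_1^{-1}=q^{-2d}(T_1-q^{2d}+1)$ is $-q^{-d}$.
\end{proof}

\begin{lemma}\label{lem-state}
Let $\underline\eta=(\eta,\dots,\eta)$ have length $m$, with $\eta\cong\eta^*$, and let $\xi\in\cM_1$. For $w\in\fS_m$,
\[S_w\xi\in z^{\ell(w)}\xi+\sum_{y\ne1}\cM_y.\]
\end{lemma}

\begin{proof}
Call $b$ a left point of $y$ if $y(b)>b$, and a right point if $y(b)<b$. Give each $b$ the label $w^{-1}(b)$. Say that $y$ is $w$-good if $y\ne1$ and its largest left label exceeds its largest right label. We show by induction on $\ell(w)$ that $S_w\xi-z^{\ell(w)}\xi$ involves only $w$-good involutions.

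Let $\ell(s_iw)>\ell(w)$. The label of $i$ is then smaller than that of $i+1$, and passing to $s_iw$ exchanges these two labels. By Lemma \ref{lem-rules}(3), $S_i\xi\in z\xi+\cM_{s_i}$, and $s_i$ is $s_iw$-good. Now let $y$ be $w$-good. We check that the involutions occurring in $S_i\cM_y$ are $s_iw$-good.

If $y$ fixes $i$ and $i+1$, the cycles of $y$ keep their labels, and the new cycle of $y'$ has its larger label on the left.

If $y(i)=i+1$, the largest left label of $y$ exceeds both labels of this cycle. So it lies on another cycle, which is also a cycle of $y'$ and keeps its labels.

In the remaining case, the left and right labels of $y'=s_iys_i$ for $s_iw$ are those of $y$ for $w$. By Lemma \ref{lem-rules}(2), $y$ itself occurs only if $y(i)>y(i+1)$. Then $i$ is a left point if $i+1$ is, and $i+1$ is a right point if $i$ is. So the exchange of labels cannot decrease the largest left label or increase the largest right label.
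\end{proof}

Let $\mathcal H_m(u)$ be the Hecke algebra of $\fS_m$, with basis $S_w$ and parameter $u>0$, $u\ne1$. For a partition $\alpha$ of $m$, let $W_\alpha$ be the Poincar\'e polynomial of the Young subgroup $\fS_\alpha$, and let
\[\epsilon_\alpha=W_\alpha(u^{-1})^{-1}\sum_{w\in\fS_\alpha}(-u)^{-\ell(w)}S_w\]
be its sign idempotent. Let $\chi_\mu$ be the irreducible character and $\pr_\mu$ the central idempotent labelled by $\mu$. Then $\chi_\mu(\epsilon_{\mu'})=1$, and $\chi_\mu(\epsilon_\alpha)=0$ unless $\mu'\ge\alpha$. The canonical trace, defined by $\Tr(S_w)=\delta_{w,1}$, is
\[\Tr=\sum_\mu D_\mu\chi_\mu,\qquad D_\mu=\prod_{\square\in\mu}u^l\frac{1-u}{1-u^h}\]
(see \cite[Chapter 10]{gp}).

\begin{lemma}\label{lem-hecke}
Let $\varphi$ be a linear form on $\mathcal H_m(u)$. In the following two cases $\varphi(\epsilon_{\mu'})\ne0$, and $c_\mu=\varphi(\pr_\mu\epsilon_{\mu'})/\varphi(\epsilon_{\mu'})$ is as stated.
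\begin{enumerate}
\item If $\varphi=\Tr$, then
\[c_\mu=\prod_{\square\in\mu}\frac{1-u^{l+1}}{1-u^h}.\]
\item Suppose that $\varphi(S_w)=z^{\ell(w)}$ with $z^2=u$, and that $\varphi$ is a diagonal matrix coefficient of a multiplicity free module on which the $S_i$ are self-adjoint. Put $t=-1/z$. Then
\[c_\mu=\prod_{\square\in\mu}|t|^a\left|\frac{1-t^{l+1}}{1-(-1)^at^h}\right|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $c_\mu=D_\mu/\prod_jD_{(1^{\mu'_j})}$, which is the stated product.

In (2), we have $u=t^{-2}$ and $\varphi(\epsilon_\alpha)=W_\alpha(t)/W_\alpha(t^2)\ne0$. Put $Z=\sum_wz^{-\ell(w)}S_w$, so that $\varphi(\cdot)=\Tr(Z\,\cdot)$. The hypothesis implies that $Z$ has rank at most one in each irreducible representation. Writing $x_{\alpha\mu}=\chi_\mu(Z\epsilon_\alpha)$, we therefore have
\begin{equation}\label{eq-gram1}
\sum_\mu D_\mu x_{\alpha\mu}x_{\beta\mu}=\Tr(Z\epsilon_\alpha Z\epsilon_\beta)=\varphi(\epsilon_\alpha Z\epsilon_\beta).
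\end{equation}

The double cosets $\Omega\in\fS_\alpha\backslash\fS_m/\fS_\beta$ correspond to the matrices $(m_{ij})$ of non-negative integers with row sums $\alpha$ and column sums $\beta$. Let $d$ be the shortest element of $\Omega$ and put $W_\Omega=\prod W_{(m_{ij})}$. For $w\in\Omega$ put $k(w)=\ell(w)-\ell(d)$. Then
\[\sum_{w\in\Omega}t^{k(w)}=\frac{W_\alpha(t)W_\beta(t)}{W_\Omega(t)},\qquad\epsilon_\alpha S_w\epsilon_\beta=(-1)^{k(w)}\epsilon_\alpha S_d\epsilon_\beta,\]
and
\[\epsilon_\alpha S_d\epsilon_\beta=\frac{W_\Omega(t^2)}{W_\alpha(t^2)W_\beta(t^2)}\sum_{w\in\Omega}(-u)^{-k(w)}S_w.\]
When we insert these in $\varphi(\epsilon_\alpha Z\epsilon_\beta)$, the factors $z^{\pm\ell(d)}$ cancel. Since
\[\frac{W_{(k)}(t^2)}{W_{(k)}(t)^2}=\Bigl(\frac{1-t}{1+t}\Bigr)^k\gamma_k,\qquad\text{where }\gamma_k=\prod_{i=1}^k\frac{1+t^i}{1-t^i},\]
we obtain
\begin{equation}\label{eq-gram2}
\varphi(\epsilon_\alpha Z\epsilon_\beta)=\frac{W_\alpha(t)^2W_\beta(t)^2}{W_\alpha(t^2)W_\beta(t^2)}\Bigl(\frac{1-t}{1+t}\Bigr)^m\sum_{(m_{ij})}\prod_{i,j}\gamma_{m_{ij}}.
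\end{equation}

Now consider Macdonald's scalar product on symmetric functions, with parameters $(x,t)$. We recall from \cite[VI, \S\S4--6]{mac} that the Macdonald polynomials are orthogonal, that
\[\langle P_\mu,P_\mu\rangle=\prod_{\square\in\mu}\frac{1-x^{a+1}t^l}{1-x^at^{l+1}},\]
that $P_{(1^k)}$ is the elementary symmetric function $e_k$, and that $e_{\mu'}$ is $P_\mu$ plus a combination of $P_\nu$ with $\nu<\mu$. The product of symmetric functions is adjoint to the coproduct, so
\[\langle e_\alpha,e_\beta\rangle=\sum_{(m_{ij})}\prod_{i,j}\langle e_{m_{ij}},e_{m_{ij}}\rangle.\]
At $x=-t$ we have $\langle e_k,e_k\rangle=\gamma_k$. Hence the last sum in \eqref{eq-gram2} is $\langle e_\alpha,e_\beta\rangle$ at $x=-t$.

List the partitions $\alpha$ in a decreasing order that refines dominance. The leading principal minors of the matrix $(\langle e_\alpha,e_\beta\rangle)$ are the successive products of the $\langle P_{\alpha'},P_{\alpha'}\rangle$. These are finite and non-zero at $x=-t$. As $x_{\alpha\mu}=0$ unless $\mu'\ge\alpha$, the leading principal minors of \eqref{eq-gram1} are the successive products of the $D_{\alpha'}x_{\alpha\alpha'}^2$. Comparing them, we find
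\[D_\mu x_{\mu'\mu}^2=\frac{W_{\mu'}(t)^4}{W_{\mu'}(t^2)^2}\Bigl(\frac{1-t}{1+t}\Bigr)^m\prod_{\square\in\mu}\frac{1+(-1)^at^h}{1-(-1)^at^h}.\]
Finally, $c_\mu=D_\mu x_{\mu'\mu}W_{\mu'}(t^2)/W_{\mu'}(t)$, where
\[D_\mu=\prod_{\square\in\mu}t^{2a}\frac{1-t^2}{1-t^{2h}},\qquad W_{\mu'}(t)=\prod_{\square\in\mu}\frac{1-t^{l+1}}{1-t}.\]
So $c_\mu^2$ is the square of the product in (2). Also $c_\mu\ge0$, because $\epsilon_{\mu'}$ and $\pr_\mu\epsilon_{\mu'}$ are orthogonal projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gl}]
Order the cuspidal representations so that $\eta$ and $\eta^*$ are adjacent whenever they are distinct. Call $\eta$ leading if $\eta\cong\eta^*$ or if $\eta$ precedes $\eta^*$. Form $\underline\eta$ by listing in this order the cuspidal support of $\tau_1$, then that of $\tau_2$, and so on. Let $y_0$ be the involution that fixes the positions of the $\eta\cong\eta^*$, and otherwise joins the $k$-th occurrence of $\eta$ to the $k$-th occurrence of $\eta^*$. Let $\xi$ be a unit vector in $\cM_{y_0}$.

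The projection of $I(\underline\eta)$ onto $\Ind_P^G\tau$ is the product of the sign idempotents $\epsilon_{\mu'_\eta}$. Since $y_0$ preserves the blocks of $L$, the vector $\xi$ is supported on $PH$, and so its projection is a multiple of $\xi_\tau$. Let $\epsilon$ and $\pr$ be the products of the $\epsilon_{\mu'_\eta}$ and of the $\pr_{\mu_\eta}$, over the leading $\eta$ only. By Gow's criterion for the factors of $L$, the vector $\epsilon\xi$ already lies in $\Ind_P^G\tau$. By Gow's criterion for $G$, the operator $\pr$ acts on $H$-fixed vectors as the projection to the $\pi$-component. Hence, provided that the denominator is non-zero,
\[c(\pi)=\frac{\langle\pr\,\epsilon\,\xi,\xi\rangle}{\langle\epsilon\,\xi,\xi\rangle}.\]

We now sort $\underline\eta$ by exchanging adjacent entries that are out of order. This never exchanges two equal cuspidals, nor two positions joined by $y_0$. By Lemma \ref{lem-rules}(1) and the braid relations, the descriptions of $\xi$, $\epsilon$ and $\pr$ remain valid. So we may assume that equal cuspidals are consecutive.

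The Hecke algebra of a leading $\eta$ changes an involution only at the positions of $\eta$ and $\eta^*$. If $\eta\cong\eta^*$, the coefficient of $\xi$ in $S_w\xi$ is $z^{\ell(w)}$, by Lemma \ref{lem-state}. The module in that lemma is multiplicity free by Gow's theorem, so Lemma \ref{lem-hecke}(2) applies. If $\eta\not\cong\eta^*$, repeated use of Lemma \ref{lem-rules}(2) gives $S_w\xi\in\cM_{wy_0w^{-1}}$. The coefficient of $\xi$ is then $\Tr(S_w)$, and Lemma \ref{lem-hecke}(1) applies. The matrix coefficient of $\xi$ is the tensor product of these linear forms. So the denominator above is non-zero, and $c(\pi)$ is the product of the numbers $c_{\mu_\eta}$ over the leading $\eta$.

Put $\beta(\pi)=\dim\pi\cdot\lambda(B_\pi)|H|_{p'}/|G|_{p'}$. Lemma \ref{lem-reduce} reads
\[\beta(\pi)=q^{-e_0}c(\pi)\prod_j\beta(\tau_j),\]
where $e_0=0$ in the linear case and $e_0=\sum_{i<j}n_in_j$ in the unitary case. By Corollary \ref{cor-galois}, $\beta(\tau_j)=\dim\rho_j/|K_j|_{p'}$, where $K_j$ is the opposition group and $\rho_j\mapsto\tau_j$. This quotient is $|C|_p/|C|_{p'}$, where $C$ is the centralizer of the parameter of $\rho_j$.

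Write $v=q^{d_\eta}$. A leading $\eta\cong\eta^*$ contributes to $C$ a factor of rank $\mu'_{\eta,j}$ over $\mathbb F_v$. This factor is a unitary group in the linear case and a general linear group in the unitary case. A leading $\eta\not\cong\eta^*$ contributes a general linear group of the same rank over $\mathbb F_{v^2}$. So each box of each leading $\mu_\eta$ contributes the following factors.
\[\renewcommand{\arraystretch}{2.3}
\begin{array}{l|c|c}
&\text{to }c(\pi)&\text{to }\prod_j\beta(\tau_j)\\ \hline
\text{linear, }\eta\cong\eta^*&\dfrac{v^{l+1}+(-1)^l}{v^h+(-1)^l}&\dfrac{v^l}{v^{l+1}+(-1)^l}\\
\text{linear, }\eta\not\cong\eta^*&\dfrac{v^{2l+2}-1}{v^{2h}-1}&\dfrac{v^{2l}}{v^{2l+2}-1}\\
\text{unitary, }\eta\cong\eta^*&v^a\dfrac{v^{l+1}-1}{v^h-(-1)^a}&\dfrac{v^l}{v^{l+1}-1}\\
\text{unitary, }\eta\not\cong\eta^*&v^{2a}\dfrac{v^{2l+2}-1}{v^{2h}-1}&\dfrac{v^{2l}}{v^{2l+2}-1}
\end{array}\]
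Green's dimension formula \cite[IV, (6.7)]{mac} is
\[\frac{\dim\pi}{|G|_{p'}}=\prod_\eta\prod_{\square\in\mu_\eta}\frac{v^{2l}}{v^{2h}-1},\]
the product being over all $\eta$. Dividing $\beta(\pi)$ by this, the four rows of the table give
\[v^{-l}(v^h-(-1)^l),\quad v^{-2l}(v^{2h}-1),\quad v^{a-l}(v^h+(-1)^a),\quad v^{2a-2l}(v^{2h}-1).\]
This is the formula of Theorem \ref{thm-gl}. No factor vanishes, so $v_\psi$ has a non-zero projection to the line $\pi^H$.
\end{proof}

\end{document}
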